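# Plane curves with isomorphic complements, without blow-ups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanc proved that, over any field with more than two elements, a plane curve is not determined by its complement. We give a short proof that uses only explicit polynomials. We also show that one clause of his theorem is false if read literally, and we prove it in the sense that his proof gives to it.

## 1. Introduction

Yoshihara [Y] conjectured that irreducible plane curves with isomorphic complements are projectively equivalent. Blanc disproved this as follows.

> **[B, Theorem 1].** For any field $K$ with more than two elements, there are geometrically irreducible curves $C,D\subset\mathbb P^2_K$ with isomorphic complements such that no automorphism of $\mathbb P^2$ sends $C$ onto $D$. Furthermore, there are examples where $C$ and $D$ are isomorphic and examples where they are not.

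The last sentence needs care. Over $\mathbb C$, irreducible plane curves that are isomorphic as varieties and have isomorphic complements are always projectively equivalent (Section 3). So the literal claim that $C$ and $D$ can be isomorphic is false.

The proof in [B, Proposition 4.2] tests a weaker relation. Recall that the *conductor* $\mathfrak c$ of a curve $C$ is the divisor on its normalization $\tilde C$ defined by the ideal $\operatorname{Ann}(\mathcal O_{\tilde C}/\mathcal O_C)$. Its support is the preimage of the singular locus. Call two curves **weakly isomorphic** if some isomorphism of their normalizations matches their conductors. Isomorphic curves are weakly isomorphic.

Blanc tests for an isomorphism of normalizations that matches a marked point $P$ and a divisor $F$ of degree 8. His curves have conductor $150P+157F$ (compare (12) below), so this is exactly weak isomorphism.

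**Theorem.** *Let $K$ be a field with more than two elements. There are two pairs $C,D\subset\mathbb P^2_K$ of geometrically irreducible curves with $\mathbb P^2\setminus C\cong\mathbb P^2\setminus D$ over $K$, as follows.*

**(a)** *The first pair has degree 9. The curves are not isomorphic, even over $\bar K$. They are weakly isomorphic over $K$, by a map that induces a homeomorphism $C\to D$ and an isomorphism of the smooth loci.*

**(b)** *The second pair has degree 39. The curves are not weakly isomorphic, even over $\bar K$.*

*In particular, in neither pair does an automorphism of $\mathbb P^2$ send $C$ onto $D$.*

Part (a), proved in the three steps of Section 2, already gives all of Blanc's literal statement except the false clause. Parts (a) and (b) together give his whole statement, with both kinds of example, when "isomorphic" has the meaning used in his proof.

### Previous work

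Blanc's curves have degree 39. He blows up ten points and contracts ten curves in two ways. The final comparison of two binary octics is left as a computation.

Costa [C] found projectively inequivalent unicuspidal examples of degree $4n+1$, for $n\ge2$, also by blow-ups. Blanc, Furter and Hemmig gave an explicit version of Costa's examples [BFH, Appendix]. Hemmig [He] showed that over an algebraically closed field the least degree of a counterexample is 8. The account in [BPS, §1] cites [B] and [He] for examples where the curves are not isomorphic.

### What is new

The contribution is the proofs and the correction above. The curves come from the earlier constructions, but we use no result of those papers.

- Section 2 uses Costa's curves. Their equations, and the idea of rescaling the equation of a conic, come from [C] and [BFH]. Two divisibility checks give the isomorphism of complements. Four Laurent coefficients then show that the curves are not even abstractly isomorphic, in every characteristic. (Local rings of other cuspidal curves are compared in a similar spirit in [BPS, §3.2].) This also gives a weakly isomorphic pair over $\mathbb F_3$. The corresponding examples in [B] need nonzero parameters $\alpha\ne\pm\beta$, which $\mathbb F_3$ does not have.
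- Section 4 replaces Blanc's blow-ups and contractions by one lemma on divisibility in a unique factorization domain (UFD). The comparison of the octics is done in full, by hand.

We use the classical adjunction formula [G], valid in all characteristics. Let $f$ be a geometrically irreducible form of degree $d>1$, and let $H$ be the pull-back of the line $x=0$ to the normalization of $\{f=0\}$. Then

$$\mathfrak c=(d-3)H-\operatorname{div}\eta,\qquad \eta=\operatorname{Res}\frac{dy\wedge dz}{f(1,y,z)}. \tag{1}$$

In particular, $\deg\mathfrak c=(d-1)(d-2)$ for a rational curve.

## 2. Proof of (a)

For $\lambda\in K^*$ put

$$w=xz-y^2,\qquad g_\lambda=yw^2+\lambda x^3w+x^5,\qquad f_\lambda=\frac{g_\lambda^2+w^5}{x}.$$

Modulo $x^3$, the numerator is $w^4(y^2+w)=xzw^4$. So $f_\lambda$ is a form of degree 9, and $f_\lambda(0,y,z)=y^8z$. Let $C_\lambda=\{f_\lambda=0\}$.

### Step 1. All the complements are isomorphic

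Let $\lambda,\mu\in K^*$, and write $c=\lambda/\mu$, $f=f_\lambda$, $g=g_\lambda$. Define

$$W=cw,\qquad X=\frac{g^2+W^5}{f},\qquad Y=\frac{g-\mu X^3W-X^5}{W^2},\qquad Z=\frac{W+Y^2}{X}.$$

The functions $X,Y,Z$ are homogeneous of degree 1. They lie in the UFD $R_\lambda=K[x,y,z,1/f]$, for the following reasons.

- We have $X=x+(c^5-1)w^5/f\equiv x\pmod{w^2}$ and $\mu W=\lambda w$. So the numerator of $Y$ is congruent to $g-\lambda x^3w-x^5\equiv0\pmod{w^2}$.
- We have $W^4(W+Y^2)\equiv W^5+g^2\equiv0\pmod X$. Also $X$ is coprime to $W$, because $x$ is. So $X$ divides $W+Y^2$.

By construction, substituting $(X,Y,Z)$ for $(x,y,z)$ sends

$$w\mapsto cw,\qquad g_\mu\mapsto g_\lambda,\qquad f_\mu\mapsto f_\lambda .$$

It therefore defines a graded homomorphism $R_\mu\to R_\lambda$. Exchanging $\lambda$ and $\mu$ gives one in the other direction. Both composites fix $w,g,f$, and hence fix $x,y,z$, which are rational functions of these. Taking degree zero parts gives $\mathbb P^2\setminus C_\lambda\cong\mathbb P^2\setminus C_\mu$.

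### Step 2. The curves are geometrically irreducible and weakly isomorphic

The chart $x=1$ has coordinates $(y,w)$, and there $f_\lambda=1$ along $w=0$. Where $w\neq0$ we may use the coordinates $(g_\lambda,w)$, in which $C_\lambda$ is $g_\lambda^2+w^5=0$. Hence $C_\lambda\cap\{x\neq0\}$ is isomorphic to $\mathbb A^1\setminus\{0\}$, via $w=-t^2$, $g_\lambda=t^5$. Explicitly,

$$y=y_\lambda(t)=-t^{-4}+\lambda t^{-2}+t,\qquad z=y^2-t^2. \tag{2}$$

Since $x\nmid f_\lambda$, the form $f_\lambda$ is geometrically irreducible, and (2) gives the normalization $\mathbb P^1\to C_\lambda$.

The line $x=0$ meets $C_\lambda$ at $p=(0:0:1)$ and, transversally, at $(0:1:0)$. At $t=0$, the functions $y/z$ and $x/z$ vanish to orders 4 and 8. So $t=0$ maps to $p$, which is singular, and $t=\infty$ maps to the smooth point $(0:1:0)$.

Thus the normalization map is bijective and $p$ is the only singular point. By (1), the conductor is $56\,[0]$. The identity of $\mathbb P^1$ is therefore a weak isomorphism from $C_\lambda$ to $C_\mu$ with the properties stated in (a).

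### Step 3. If $C_\lambda\cong C_\mu$ over $\bar K$, then $\lambda^5=\mu^5$

On $C_\lambda$ put $r_\lambda=y/z$, which has order 4 in $t$. By (2),

$$x/z=r_\lambda^2+O(t^{18}),\qquad 1/r_\lambda=y_\lambda(t)+O(t^6).$$

By the first equation, every function that is regular and vanishes at $p$ has the form $\alpha r_\lambda+\beta r_\lambda^2+O(t^{12})$.

An isomorphism $C_\lambda\to C_\mu$ fixes $p$, so it lifts to $t\mapsto t'=\rho t/(1+st)$ with $\rho\ne0$. Then

$$r_\mu(t')=\alpha r_\lambda+\beta r_\lambda^2+O(t^{12}),$$

and $\alpha\neq0$ because the left side has order 4. Taking reciprocals gives $y_\mu(t')=\alpha^{-1}y_\lambda(t)-\beta\alpha^{-2}+O(t^4)$, that is,

$$-\frac{(t^{-1}+s)^4}{\rho^4}+\mu\,\frac{(t^{-1}+s)^2}{\rho^2}+\frac{\rho t}{1+st}=\frac{-t^{-4}+\lambda t^{-2}+t}{\alpha}-\frac{\beta}{\alpha^2}+O(t^4).$$

The coefficient of $t^2$ gives $s=0$. The coefficients of $t$ and $t^{-4}$ give $\rho=\alpha^{-1}=\rho^{-4}$, so $\rho^5=1$. The coefficient of $t^{-2}$ gives $\mu=\rho^3\lambda$. Hence $\mu^5=\lambda^5$.

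Finally, some $\mu\in K^*$ has $\mu^5\ne1$, since otherwise $K$ would have 2 or 6 elements. The pair $C_1,C_\mu$ proves (a). ∎

## 3. The literal clause is false

This section is not needed for the Theorem. The argument is classical. It goes back to M. Noether, whose theorem Hartshorne [Ha] extended to singular curves.

**Proposition.** *If irreducible curves $C,D\subset\mathbb P^2_{\mathbb C}$ are isomorphic and have isomorphic complements, then they are projectively equivalent.*

*Proof.* Since $\operatorname{Pic}(\mathbb P^2\setminus C)=\mathbb Z/\deg C$, the curves have the same degree $d$. For $d\le3$, the claim follows from the projective classification of lines, conics and cubics.

Let $d\geq4$, and let $\varphi:C\to D$ be an isomorphism. It identifies the dualizing sheaves, whose sections on either curve are the forms of degree $d-3$.

A general line meets $D$ in $d$ distinct smooth points. Any $d-1$ of them, being collinear, impose dependent conditions on forms of degree $d-3$. Hence so do their preimages in $C$.

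But $d-1$ non-collinear points impose independent conditions. Indeed, given one of them, $Q$, some line through two of the others misses $Q$. Cover each of the remaining $d-4$ points by a line missing $Q$. This gives a curve of degree $d-3$ through all the points except $Q$.

So any $d-1$ of the $d$ preimages are collinear. As $d\ge4$, all $d$ are collinear, and they form a line section of $C$. Thus $\varphi^*\mathcal O_D(1)\cong\mathcal O_C(1)$. The sections of these bundles are the linear forms, so $\varphi$ is linear. ∎

## 4. Proof of (b)

Fix distinct $a,b\in K^*$. Define forms of degrees $2,4,6,9$ by

$$q=\frac{y^2-xz}{b},\qquad m=q^2-x^2q+x^3y,\qquad e=mq+ax^6,\qquad h=\frac{m^3+x^2me-e^2}{x^3}. \tag{3}$$

The lemma below shows that $h$ is a polynomial.

### Step 1. A divisibility lemma

Let $R$ be a UFD containing $K$. Call $(x,m,e,h)\in R^4$ **$(a,b)$-admissible** if $x,m,e$ are nonzero and pairwise coprime, and

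$$m^3+x^2me-x^3h=e^2,\qquad m\mid h^2-ae^3,\qquad x\mid h^2-be^3. \tag{4}$$

**Lemma.** *Formulas (3) define an admissible quadruple in $K[x,y,z]$. Conversely, every admissible quadruple in $R$ is given by (3) for unique $y,z\in R$.*

*Proof.* The equation in (4) implies

$$x^6(h^2-ae^3)\equiv e^3(e-ax^6)\pmod m. \tag{5}$$

If $e=mq+ax^6$, then

$$m^3+x^2me-e^2\equiv m^2(m-q^2+x^2q)\pmod{x^6}. \tag{6}$$

If also $m=q^2-x^2q+x^3y$, then (6) shows that the element $h$ of (3) lies in the ring and that $(m,e,h)\equiv(q^2,q^3,q^4y)\pmod x$. Hence

$$h^2-be^3\equiv q^8(y^2-bq)\pmod x. \tag{7}$$

In $K[x,y,z]$, the element $x$ is coprime to $q$, hence to $m$ and $e$. Since $e\equiv ax^6\pmod m$, the elements $e$ and $m$ are coprime. Now (5) and (7) give the two divisibilities in (4).

Conversely, take an admissible quadruple. By (5), $e=mq+ax^6$ for a unique $q\in R$. By (6), $m=q^2-x^2q+x^3y$ for a unique $y\in R$. In particular $q$ is coprime to $x$. By (7), $y^2-bq=xz$ for a unique $z\in R$. ∎

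### Step 2. The curves and their complements

In $K[x,y,z]$ put

$$x'=\frac{h^2-ae^3}{m},\qquad m'=\frac{h^2-be^3}{x}.$$

These are forms of degrees 14 and 17. By (4), a common prime factor of $e$ and $h$ would divide $m$, so $e$ and $h$ are coprime. Since $a\neq b$, it follows that $x',m',e$ are nonzero and pairwise coprime. Define

$$f=f_{a,b}=\frac{m'^3+x'^2m'e-x'^3h}{e^2}. \tag{8}$$

Since $x'm\equiv xm'\equiv h^2\pmod{e^3}$, we have

$$x^3m^3(m'^3+x'^2m'e-x'^3h)\equiv h^6(m^3+x^2me-x^3h)=h^6e^2\pmod{e^3}.$$

So $f$ is a nonzero form of degree 39. Let $C_{a,b}=\{f_{a,b}=0\}$.

By (8) and the definitions of $x'$ and $m'$, the quadruple

$$(x',\ fm',\ f^2e,\ f^3h)$$

is $(b,a)$-admissible in $K[x,y,z,1/f]$. By the Lemma, it arises from (3), with $a$ and $b$ exchanged, by substituting a triple $(x',y',z')$ of elements of this ring. The quadruple has degrees $14\cdot(1,4,6,9)$, so $x',y',z'$ are homogeneous of degree 14.

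Under this substitution, the two primed forms attached to $(b,a)$ become

$$\frac{f^6(h^2-be^3)}{fm'}=f^5x,\qquad \frac{f^6(h^2-ae^3)}{x'}=f^6m .$$

Therefore

$$f_{b,a}(x',y',z')=\frac{f^{18}(m^3+x^2me-x^3h)}{f^4e^2}=f^{14},$$

and $(x':y':z')$ is a morphism $\mathbb P^2\setminus C_{a,b}\to\mathbb P^2\setminus C_{b,a}$.

Follow it by the same construction with $a$ and $b$ exchanged. The resulting quadruple is $(f^5x,f^{20}m,f^{30}e,f^{45}h)$. By the uniqueness in the Lemma, the resulting triple is $(f^5x,f^5y,f^5z)$. So the composite is the identity. By symmetry,

$$\mathbb P^2\setminus C_{a,b}\cong\mathbb P^2\setminus C_{b,a}.$$

### Step 3. Irreducibility and the conductor

Work over $\bar K$ in the chart $x=1$. Put

$$T=\frac{h^2}{e^3},\qquad A=T-a,\qquad B=T-b,\qquad u=\frac h{me},\qquad v=\frac{uA}{B}=\frac{x'h}{m'e}.$$

Equations (3) and (8) give

$$\frac{m^2}{e}=\frac T{u^2},\qquad \frac em=\frac T{u^2}-u+1,\qquad q=\frac{e-a}m,\qquad y=m-q^2+q,\qquad z=y^2-bq, \tag{9}$$

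$$f=\frac{B^3e^7}{T}\,\bigl(T-v^2(v-1)\bigr). \tag{10}$$

By (9), $(T,v)$ are birational coordinates on the plane. On the curve $T=v^2(v-1)$, where $A$ and $B$ are cubics in $v$, put

$$\Phi=B^2+(v-1)(A^2+AB+B^2).$$

This polynomial has degree at most 7. The polynomials $v-1,A,B,\Phi$ are pairwise coprime, because $a,b,a-b$ are nonzero. On this curve, (9) gives

$$\frac em=\frac{(b-a)\Phi}{AB^2},\qquad m=\frac{(b-a)(v-1)A\Phi}{B^4},\qquad e=\frac{(b-a)^2(v-1)\Phi^2}{B^6}. \tag{11}$$

None of $u,m,e,A,B$ vanishes identically there. So the change of coordinates is a local isomorphism at the generic point of the curve. Hence the $v$-line $\mathbb P^1$ is the normalization of a component of $C_{a,b}$.

On this line, let $P$ be the point $v=1$, and let $N$ be the divisor of the three zeros of $B$. Let $F=\operatorname{div}\Phi+8[\infty]$, an effective divisor of degree 8. As in (1), let $H$ be the pull-back of the line $x=0$. Its multiplicity at a point is the larger of the pole orders of $y$ and $z$.

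- At a point of multiplicity $k$ in $P+F$, (11) shows that $m$ vanishes to order $k$ and that $e$ vanishes. By (9), $q,y,z$ have poles of orders $k,2k,4k$.
- At a point of multiplicity $k$ in $N$, the quartic $m(1,y,z)$ has a pole of order $4k$. So $y$ or $z$ has a pole of order at least $k$.

Thus $H\ge4(P+F)+N$, and the right side has degree $39=\deg f$. So equality holds, and $f$ is geometrically irreducible.

Write $\sim$ for equality up to a nonzero constant factor. By (9),

$$dy\wedge dz\sim\frac{dm\wedge de}{m}\sim\frac em\,d\!\left(\frac{m^2}e\right)\wedge du=\frac{eB}{mu^2A}\,dT\wedge dv .$$

Using (10), then $T/u^2=m^2/e$, then (11), we get

$$\eta\sim\frac{T\,dv}{mu^2AB^2e^6}\sim\frac{dv}{\Phi e^6}.$$

By (11), $\operatorname{div}e=P+2F-6N+[\infty]$. Hence $\operatorname{div}\eta=36N-6P-13F$, and (1) gives

$$\mathfrak c=150P+157F. \tag{12}$$

### Step 4. The conductors are not equivalent

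In (12), $P$ is the only point whose coefficient is not divisible by 157. So a weak isomorphism from $C_{a,b}$ to $C_{b,a}$ must match the points $P$ and the divisors $F$.

Send $P$ to infinity by using the coordinate $\xi=1/(v-1)$. Put $\sigma=a+b$ and $\tau=a^2+ab+b^2$. Then $F$ is the divisor of zeros of $F_{a,b}(\xi)=\xi^8\Phi(1+1/\xi)$, which expands to

$$\begin{aligned}F_{a,b}={}&b^2\xi^8+(\tau-2b)\xi^7+(1-4b-3\sigma)\xi^6+(7-2b-6\sigma)\xi^5\\&+(18-3\sigma)\xi^4+22\xi^3+13\xi^2+3\xi .\end{aligned}$$

This is Blanc's octic, up to a change of notation. It remains to choose $a,b$ so that no affine map carries the roots of $F_{a,b}$, with their multiplicities, to those of $F_{b,a}$.

**Characteristic 2.** Take $a\in K\setminus\{0,1\}$ and $b=a+1$. Then

$$F_{a,b}=b^2\xi^8+\tau\xi^7+\xi^5+\xi^4+\xi^2+\xi .$$

Suppose $F_{b,a}(\rho\xi+s)=\kappa F_{a,b}(\xi)$ with $\rho\neq0$. The coefficient of $\xi^6$ gives $\tau s=0$. The coefficients of $\xi^5$ and $\xi^2$ then give $\rho^5=\kappa=\rho^2$, so $\rho^8=\kappa$. The coefficient of $\xi^8$ now gives $a^2=b^2$, a contradiction.

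**Characteristic different from 2.** Take $(a,b)=(-1,1)$. Centre the roots of both polynomials:

$$\begin{aligned}8^8F_{-1,1}\bigl(\tfrac{\xi+1}8\bigr)&=\xi^8-4\cdot55\,\xi^6+16\cdot81\,\xi^5+2\cdot41719\,\xi^4+\cdots,\\ 8^8F_{1,-1}\bigl(\tfrac{\xi-3}8\bigr)&=\xi^8+4\cdot17\,\xi^6+16\cdot117\,\xi^5+2\cdot15399\,\xi^4+\cdots.\end{aligned}$$

In both cases the roots sum to zero, so an affine map matching them has the form $\xi\mapsto\rho\xi$. Then

$$17=-55\rho^2,\qquad117=81\rho^3,\qquad15399=41719\rho^4 .$$

Eliminating $\rho$ shows that the following two integers vanish in $K$:

$$\begin{aligned}55^2\cdot15399-17^2\cdot41719&=2^{12}\cdot8429,\\ 55^3\cdot117^2+17^3\cdot81^2&=2^{10}\cdot3^4\cdot27847 .\end{aligned}$$

Now $27847=3\cdot8429+2^9\cdot5$, and $8429$ is coprime to $30$. So the greatest common divisor of the two integers is a power of 2, a contradiction.

In both cases $C_{a,b}$ and $C_{b,a}$ are not weakly isomorphic over $\bar K$. This proves (b). ∎
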